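\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sma}{\wedge}
\newcommand{\TR}{\textnormal{TR}}
\newcommand{\TC}{\textnormal{TC}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\coker}{coker}

\title{On the $K$-theory of the coordinate axes over the integers:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Angeltveit and Gerhardt that the relative $K$-theory of $\bZ[x,y]/(xy)$ is infinite cyclic in each positive even degree and has order $(i!)^2$ in degree $2i+1$. Torsion in even degrees is excluded by an Euler characteristic inequality for the cofiber of the Teichm\"uller class $[p]$.
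\end{abstract}

\section{Introduction}

The coordinate axes are among the few singular schemes over $\bZ$ whose relative $K$-groups are understood in every degree. Let $A=\bZ[x,y]/(xy)$ and $I=(x,y)$. The group $K_2(A,I)$ was found by Dennis and Krusemeyer \cite{DK}, and the ranks of all the groups by Geller, Reid, and Weibel \cite{GRW}. Hesselholt \cite{He} treated the same problem over regular $\bF_p$-algebras. Building on his work, Angeltveit and Gerhardt \cite{AG} obtained the following result, which we reprove.

\begin{theorem}\label{thm:main}
Let $A=\bZ[x,y]/(xy)$ and $I=(x,y)$.
\begin{enumerate}
\item For $i\geq 1$ there is an isomorphism $K_{2i}(A,I)\cong\bZ$, while $K_0(A,I)=0$.
\item For $i\geq 0$ the group $K_{2i+1}(A,I)$ has exactly $(i!)^2$ elements.
\end{enumerate}
\end{theorem}

In \cite{AG} the isomorphism in (1) is asserted for $i=0$ as well. That case has to be excluded, since excision for $K_0$ gives $K_0(A,I)\cong K_0(\bZ[x]\times\bZ[y],I)=0$.

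Trace methods express $K_*(A,I)$ through the groups $\TR^n_{q-\lambda}(\bZ;p)$, and the hard point is that these have no torsion when $q$ is even. The proof in \cite{AG} takes this fact, and the orders of the odd groups, from Angeltveit, Gerhardt, and Hesselholt \cite[Theorem B]{AGH}. That theorem rests on the calculation of all the groups $\TR^n_{q-\lambda}(\bZ;p,\bZ/p)$ in \cite{AG2}. This in turn uses the differentials in the $C_{p^n}$-Tate spectral sequences for $\bZ$, due to B\"okstedt and Madsen \cite{BM} and, at $p=2$, to Rognes \cite{Ro}, together with a descent theorem of Tsalidis \cite{Ts}. More recently Riggenbach \cite{Ri} used prismatic cohomology to recover the companion theorem of \cite{AGH} on truncated polynomial algebras.

We need none of these results. Our computational inputs are the homotopy groups of the topological Hochschild homology $T(\bZ)$ and the orders of the TR-groups of $\bF_p$. The idea is to reduce modulo the Teichm\"uller class $[p]$ instead of modulo $p$. The cofiber of $[p]$ on $T(\bZ)$ is built equivariantly from finitely many cells on $T(\bF_p)$. Counting these cells bounds a truncated Euler characteristic from above, whatever the attaching maps are. A rational calculation shows that the same Euler characteristic equals this bound plus the length of the kernel of $[p]$ in the top degree, which is even. So that kernel is zero. As $[p]$ is nilpotent on $p$-torsion, there is no $p$-torsion in even degrees. No differential is computed, and $p=2$ is not a special case.

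Several ingredients have earlier sources. Detecting torsion by comparing lengths with ranks, and finding the odd orders from ratios of orders of homotopy orbit groups, are both ideas of \cite{AGH}. Our cell structure comes from a form of Brun's filtration of topological Hochschild homology \cite{Br}, which Angeltveit \cite{An} applied to TR. Passing from $\bZ$ to $\bF_p$ by base change along $z\mapsto p$ is familiar from \cite{BMS,KN}. What we add is the use of $[p]$, for which an inequality is enough.

Section \ref{s:red} recalls the reduction to TR-groups. Section \ref{s:even} treats the even groups, and Section \ref{s:odd} treats the odd groups and completes the proof.

\section{Reduction to TR-groups}\label{s:red}

We regard $T(k)$ as a genuine equivariant spectrum for the finite subgroups of $S^1$, and we put $T=T(\bZ)$. Let $\bC(j)$ be the representation $t\mapsto t^j$ of $S^1$, and let $\lambda_m=\bC(1)\oplus\dots\oplus\bC(m)$. For a prime $p$, a finite dimensional complex representation $\lambda$, and $n\geq0$, write
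\[
X_n(\lambda)=(T\sma S^\lambda)^{C_{p^n}},\qquad
O_n(\lambda)=(T\sma S^\lambda)_{hC_{p^n}},\qquad
d_s=\dim_\bC\lambda^{C_{p^s}}.
\]
Thus $\pi_qX_n(\lambda)=\TR^{n+1}_{q-\lambda}(\bZ;p)$. We set $X_{-1}(\lambda)=0$. Let $\lambda'$ be $\lambda^{C_p}$, viewed as a representation of $S^1\cong S^1/C_p$; then $\lambda_{pm}'=\lambda_m$. We write $\ell(U)$ for the length of $U_{(p)}$ over $\bZ_{(p)}$.

We use four standard facts. The first is due to B\"okstedt (see \cite{LM}), and the others to Hesselholt and Madsen \cite[Theorem 2.2, Theorem 7.1, Proposition 9.1]{HM}.

\begin{enumerate}
\item[(a)] We have $\pi_0T=\bZ$ and $\pi_{2j-1}T\cong\bZ/j$ for $j\geq1$. All other homotopy groups of $T$ vanish.
\item[(b)] There is a cofiber sequence $O_n(\lambda)\to X_n(\lambda)\xrightarrow{R}X_{n-1}(\lambda')$, which is natural in the cyclotomic spectrum $T$.
\item[(c)] For a ring $k$ and a pointed monoid $\Pi$ with cyclic bar construction $B^{cy}(\Pi)$, the assembly map $T(k)\sma B^{cy}(\Pi)\to T(k(\Pi))$ is an equivalence of cyclotomic spectra.
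\item[(d)] The spectrum $(T(\bF_p)\sma S^\lambda)^{C_{p^n}}$ has no odd homotopy. Its homotopy group in degree $2i$ is a finite $p$-group of length $\#\{0\leq s\leq n: d_s\leq i\}$.
\end{enumerate}

The following reduction is also the starting point of \cite{AG}. We include an argument for finite generation, which is stated there without proof.

\begin{proposition}\label{prop:red}
Each group $K_q(A,I)$ is finitely generated, and for each prime $p$
\[
K_q(A,I)\otimes\bZ_p\cong\prod_{e\geq1,\ p\nmid e}\Big(\lim_R\pi_qX_n(\lambda_{p^ne})\Big)\otimes\bZ_p .
\]
\end{proposition}

\begin{proof}
Since $\bZ$ is regular, $K(A,I)$ agrees with the birelative $K$-theory of the normalization $A\to\bZ[x]\times\bZ[y]$ and the ideal $I$. The fiber of the integral cyclotomic trace satisfies excision \cite[\S3]{LT}, a result that goes back to \cite{GH} for finite coefficients. Hence $K(A,I)\simeq\TC(W)$, where $W$ is the birelative topological Hochschild homology. By \cite[\S1]{He},
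\[
W\simeq\bigvee_{m\geq1}W_m,\qquad W_m=T\sma S^{\lambda_m}\sma\Sigma^{-1}(S^1/C_m)_+,
\]
and the cyclotomic Frobenius at $p$ multiplies the index $m$ by $p$.

By \cite[Corollary 1.5]{NS}, $\TC(W)$ is the fiber of $\varphi-\mathrm{can}\colon W^{hS^1}\to(W^{tS^1})^\wedge$, where the target is profinitely completed. The connectivity of $W_m$ tends to infinity, so filtering by $m$ presents $\TC(W)$ as the limit of a tower. On the $m$th layer $\varphi$ is zero, and $W_m^{tS^1}\simeq(T\sma S^{\lambda_m})^{tC_m}$ is already complete. The layer is therefore $\Sigma(W_m)_{hS^1}\simeq(T\sma S^{\lambda_m})_{hC_m}$. It is $2m$-connective and of finite type by (a), which proves finite generation.

Hesselholt \cite[Theorem B and its proof]{He} identifies $\pi_q(\TC(W);\bZ/p^v)$ with $\prod_e\lim_R\pi_q(X_n(\lambda_{p^ne});\bZ/p^v)$; with finite coefficients his formula holds over any ground ring. Now $O_n(\lambda_m)$ is $2m$-connective and of finite type, so (b) shows that each $X_n(\lambda_m)$ is of finite type and that
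\begin{equation}\label{eq:stable}
R\colon\pi_qX_n(\lambda_m)\to\pi_qX_{n-1}(\lambda_m')\ \text{ is an isomorphism for } q<2m .
\end{equation}
Thus in each degree the limits stabilize and almost all factors vanish. Taking the limit over $v$ gives the formula.
\end{proof}

From now on we fix $p$, and all homotopy groups are localized at $p$.

\section{The even TR-groups}\label{s:even}

This section contains the main step, which is a new proof of the $p$-local form of \cite[Theorem B(i)]{AGH}.

\begin{proposition}\label{prop:even}
The $\bZ_{(p)}$-module $\pi_{2i}X_n(\lambda)$ is free of rank $\#\{0\leq s\leq n: d_s=i\}$, and $\pi_{2i+1}X_n(\lambda)$ is finite.
\end{proposition}

Put $N=p^n$, $G=C_N$, and $X=X_n(\lambda)$. We first describe the operator $[p]$.

Let $\Gamma$ be the pointed monoid $\{0,1,z,z^2,\dots\}$, and let $B=B^{cy}(\Gamma)$. Apart from its base point, $B$ is in each simplicial degree the free commutative monoid on the standard cyclic model of the circle. So $B$ is a commutative monoid in pointed $S^1$-spaces, graded by the degree in $z$:
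\[
B=\bigvee_{k\geq0}B_k,\qquad B_k=\Sym^k(S^1)_+ .
\]
Here $\Sym^k(S^1)$ is the space of unordered $k$-tuples of points of $S^1$, the group acts by rotation, and the product concatenates tuples. The ring map $\bZ[z]\to\bZ$ with $z\mapsto p$ gives an action
\[
T\sma B\to T(\bZ[z])\to T,
\]
which is a map of cyclotomic spectra by (c).

Let $w_n\in B_N$ be the tuple of all $N$th roots of unity. This point is fixed by $G$, so it acts on $T$ by a $G$-map, and hence it acts on $X$ and on $O_n(\lambda)$. We denote all these maps by $w$. On $X$ it is multiplication by the Teichm\"uller class $[p]$, but we only need the following two properties.

First, $w_n$ lies in the path component of the vertex $z^N$, so $w$ acts on the underlying homotopy groups of $T$ as multiplication by $p^N$. Second, the cyclotomic structure $B\cong B^{C_p}$ replaces each point of a tuple by its $p$th roots, so it carries $w_{n-1}$ to $w_n$. Hence $w$ acts on the cofiber sequence (b), and its action on the third term is that of $w_{n-1}$.

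\begin{lemma}\label{lem:rat}
The groups $\pi_qX$ are finitely generated over $\bZ_{(p)}$, and $w$ is nilpotent on their torsion subgroups. The graded vector space $\pi_*X\otimes\bQ$ has a basis in which $w$ is triangular, with one element for each $0\leq s\leq n$. That element has degree $2d_s$ and diagonal entry $p^{\,p^{n-s}}$.
\end{lemma}

\begin{proof}
Consider the homotopy orbit spectral sequence
\[
E^2_{a,b}=H_a(G;\pi_{b-2d_0}T)\Rightarrow\pi_{a+b}O_n(\lambda).
\]
The action of $G$ on the coefficients is trivial, since it extends to $S^1$. By (a), $E^2_{0,2d_0}=\bZ_{(p)}$ and every other term is finite. On all terms $w$ acts as $p^N$.

We now use (b) and induction on $n$. Rationally everything lies in even degrees, so the long exact sequence breaks into short exact sequences. This gives the basis, with $O_n(\lambda)$ contributing the element for $s=0$. Integrally we find that $\pi_qX$ is finitely generated and has a finite $w$-stable filtration such that $w$ acts on each quotient as a positive power of $p$. Intersecting this filtration with the torsion subgroup, which is a finite $p$-group, shows that $w$ is nilpotent there.
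\end{proof}

Next we find the cells of the cofiber $T/w$. For $1\leq k\leq N$ let $G_k\subset G$ be the subgroup of order $p^{v_p(k)}$.

\begin{lemma}\label{lem:cells}
The $G$-spectrum $T/w$ has a finite filtration whose $2N$ quotients are, in some order,
\[
T(\bF_p)\sma(G/G_k)_+\quad\text{and}\quad\Sigma T(\bF_p)\sma(G/G_k)_+,\qquad 1\leq k\leq N.
\]
\end{lemma}

\begin{proof}
For a pointed $G$-space $M$ with an equivariant action of $B$, let $T\sma_BM$ be the realization of the bar construction $[r]\mapsto T\sma B^{\sma r}\sma M$. This functor preserves $G$-equivalences and mapping cones, and $T\sma_BB\simeq T$.

Let $B$ act on $S^0$ through the augmentation $B\to B_0=S^0$, which is induced by $z\mapsto0$. By (c), $T\sma B^{\sma r}\simeq T(\bZ[z_1,\dots,z_r])$. As $r$ varies, these polynomial rings form the bar construction for $\bZ[z]/(z-p)\otimes^L_{\bZ[z]}\bZ[z]/(z)$, a simplicial ring equivalent to $\bF_p$. Topological Hochschild homology of simplicial rings is homotopy invariant and may be computed degreewise, so $T\sma_BS^0\simeq T(\bF_p)$. It follows that
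\begin{equation}\label{eq:base}
T\sma_BM\simeq T(\bF_p)\sma M\quad\text{if $B$ acts on $M$ through the augmentation.}
\end{equation}

Now take $M$ to be the mapping cone of multiplication by $w_n$ on $B$, so that $T\sma_BM\simeq T/w$. We have $M=\bigvee_{k\geq0}M_k$, where $M_k=B_k$ for $k<N$ and $M_k$ is the cone of $B_{k-N}\to B_k$ for $k\geq N$.

For $k\geq1$, multiplying the points of a tuple together defines an $S^1$-homotopy equivalence from $\Sym^k(S^1)$ to the unit circle $S(\bC(k))$; compare \cite{Mo} and \cite[\S7.2]{HM}. Indeed, making the gaps between consecutive points equal by a linear homotopy, with the product held fixed, is an equivariant deformation retraction onto the regular $k$-gons. These map homeomorphically to $S(\bC(k))$. For $k>N$, multiplication by $w_n$ covers the map $S(\bC(k-N))\to S(\bC(k))$ given by multiplication by $(-1)^{N-1}$, which is a $G$-homeomorphism. Since $G$ acts trivially on $S(\bC(N))$, we obtain $G$-equivalences
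\[
M_0=S^0,\qquad M_k\simeq S(\bC(k))_+\ \ (0<k<N),\qquad M_N\simeq S^1,\qquad M_k\simeq *\ \ (k>N),
\]
where $S^1$ has the trivial action.

Filter $M$ by the $B$-stable subspaces $\bigvee_{j\geq k}M_j$ for $0\leq k\leq N+1$. The last one is $G$-contractible, and $B$ acts on each quotient $M_k$ through the augmentation. By \eqref{eq:base}, $T/w$ has a finite filtration with quotients $T(\bF_p)\sma M_k$ for $0\leq k\leq N$. For $0<k<N$, the group $G$ rotates the circle $S(\bC(k))$ with kernel $G_k$, so this circle has one $0$-cell and one $1$-cell of orbit type $G/G_k$. The spheres $M_0$ and $M_N$ supply the two cells of type $G/G_N=G/G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:even}]
By Lemma \ref{lem:rat}, it is enough to show that $w$ is injective on $\pi_{2i}X$. Fix $i$. For a connective spectrum $Q$ with finite homotopy groups, put
\[
\chi(Q)=\sum_{q\leq2i}(-1)^q\,\ell(\pi_qQ).
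\]
If $Q'\to Q\to Q''$ is a cofiber sequence of such spectra, the long exact sequence gives the Morse inequality
\begin{equation}\label{eq:morse}
\chi(Q)=\chi(Q')+\chi(Q'')-\ell\big(\operatorname{im}(\pi_{2i+1}Q''\to\pi_{2i}Q')\big)\leq\chi(Q')+\chi(Q'').
\end{equation}
We estimate $\chi(X/w)$ in two ways, and compare each with the number
\[
D=\sum_{0\leq s\leq n,\ d_s\leq i}p^{n-s}.
\]

Smash the filtration of Lemma \ref{lem:cells} with $S^\lambda$ and take $G$-fixed points. By the Wirthm\"uller isomorphism, the result is a filtration of $X/w$ with quotients $E_k$ and $\Sigma E_k$ for $1\leq k\leq N$, where $E_k=(T(\bF_p)\sma S^\lambda)^{G_k}$. By (d), $E_k$ has only even homotopy, so all terms of $\chi(E_k)+\chi(\Sigma E_k)$ cancel except
\[
\ell(\pi_{2i}E_k)=\#\{s\geq0: p^s\mid k,\ d_s\leq i\}.
\]
For each $0\leq s\leq n$ there are $p^{n-s}$ multiples of $p^s$ between $1$ and $N$. Hence \eqref{eq:morse} gives
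\[
\chi(X/w)\leq\sum_{k=1}^N\ell(\pi_{2i}E_k)=D.
\]

On the other hand, let $c_q$ and $\kappa_q$ be the lengths of the cokernel and the kernel of $w$ on $\pi_qX$. Then $\ell(\pi_q(X/w))=c_q+\kappa_{q-1}$. Moreover, $c_q-\kappa_q$ is the $p$-adic valuation of the determinant of $w$ on $\pi_qX\otimes\bQ$. So Lemma \ref{lem:rat} gives
\[
\chi(X/w)=\kappa_{2i}+\sum_{q\leq2i}(-1)^q(c_q-\kappa_q)=\kappa_{2i}+D.
\]
Therefore $\kappa_{2i}=0$.
\end{proof}

\section{The odd TR-groups}\label{s:odd}

With the even groups known, two Gysin sequences' worth of counting determines the orders of the odd groups. The resulting formula is the $p$-local form of \cite[Theorem B(ii)]{AGH}.

\begin{proposition}\label{prop:odd}
If $i\geq d=\dim_\bC\lambda$, then
\[
\ell(\pi_{2i+1}X_n(\lambda))=\ell(\pi_{2i+1}X_{n-1}(\lambda'))+n+v_p(i+1-d).
\]
\end{proposition}

\begin{proof}
Write $O=O_n(\lambda)$. By Proposition \ref{prop:even}, $\pi_{2i+2}X_{n-1}(\lambda')$ vanishes, $\pi_{2i+1}X_{n-1}(\lambda')$ is finite, and $\pi_{2i}X_n(\lambda)$ is torsion free. Thus (b) yields an exact sequence
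\[
0\to\pi_{2i+1}O\to\pi_{2i+1}X_n(\lambda)\to\pi_{2i+1}X_{n-1}(\lambda')\to\tors\pi_{2i}O\to0,
\]
and we must show that $\ell(\pi_{2i+1}O)-\ell(\tors\pi_{2i}O)=n+v_p(i+1-d)$.

Let $Y=\tau_{>2d}(T\sma S^\lambda)$, regarded as a spectrum with $S^1$-action. By (a), its homotopy consists of a group $\bZ/j$ in degree $2d+2j-1$ for each $j\geq1$. The cofiber of $Y_{hG}\to O$ has homotopy groups $H_{*-2d}(G;\bZ)$. These are zero in degree $2i+2$, cyclic of order $p^n$ in degree $2i+1$, and torsion free in degree $2i$. The homotopy groups of $Y_{hG}$ are finite, so we get an exact sequence
\begin{equation}\label{eq:post}
0\to\pi_{2i+1}Y_{hG}\to\pi_{2i+1}O\to\bZ/p^n\to\pi_{2i}Y_{hG}\to\tors\pi_{2i}O\to0 .
\end{equation}

Put $Y'=Y\sma S^{\bC(N)}$. Smashing $(S^1/G)_+\to S^0\to S^{\bC(N)}$ with $Y$ and taking homotopy orbits gives a cofiber sequence $Y_{hG}\to Y_{hS^1}\to Y'_{hS^1}$. The homotopy orbit spectral sequences for the last two terms lie in odd total degree, so they collapse. Hence there is an exact sequence
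\begin{equation}\label{eq:gysin}
0\to\pi_{2i+1}Y_{hG}\to\pi_{2i+1}Y_{hS^1}\to\pi_{2i+1}Y'_{hS^1}\to\pi_{2i}Y_{hG}\to0,
\end{equation}
whose two middle groups have lengths $v_p((i+1-d)!)$ and $v_p((i-d)!)$. So \eqref{eq:gysin} gives $\ell(\pi_{2i+1}Y_{hG})-\ell(\pi_{2i}Y_{hG})=v_p(i+1-d)$, and \eqref{eq:post} contributes the remaining term $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We evaluate the product in Proposition \ref{prop:red}, using that each positive integer is uniquely of the form $m=p^ne$ with $p\nmid e$. By \eqref{eq:stable}, in degrees $2i$ and $2i+1$ only the stages with $m\leq i$ change the limits.

For $\lambda=\lambda_{p^ne}$ we have $d_s=p^{n-s}e$. So by Proposition \ref{prop:even}, $K_{2i}(A,I)\otimes\bZ_p$ is free over $\bZ_p$, and its rank is the number of ways to write $i=p^ne$ with $p\nmid e$. This number is $1$ if $i\geq1$ and $0$ if $i=0$. By Proposition \ref{prop:odd}, the stage $m\leq i$ adds $v_p(m)+v_p(i+1-m)$ to the length in degree $2i+1$. Hence $K_{2i+1}(A,I)\otimes\bZ_p$ has length
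\[
\sum_{m=1}^i\big(v_p(m)+v_p(i+1-m)\big)=v_p\big((i!)^2\big).
\]
Both conclusions hold for every prime $p$, and the groups $K_q(A,I)$ are finitely generated. The theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} V. Angeltveit, \emph{On the algebraic $K$-theory of Witt vectors of finite length}, arXiv:1101.1866.

\bibitem{AG} V. Angeltveit and T. Gerhardt, \emph{On the algebraic $K$-theory of the coordinate axes over the integers}, Homology Homotopy Appl. 13 (2011); arXiv:0909.4287.

\bibitem{AG2} V. Angeltveit and T. Gerhardt, \emph{$RO(S^1)$-graded TR-groups of $\bF_p$, $\bZ$ and $\ell$}, J. Pure Appl. Algebra 215 (2011); arXiv:0811.1313.

\bibitem{AGH} V. Angeltveit, T. Gerhardt, and L. Hesselholt, \emph{On the $K$-theory of truncated polynomial algebras over the integers}, J. Topol. 2 (2009); arXiv:0809.3544.

\bibitem{BMS} B. Bhatt, M. Morrow, and P. Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 129 (2019).

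\bibitem{BM} M. B\"okstedt and I. Madsen, \emph{Topological cyclic homology of the integers}, Ast\'erisque 226 (1994).

\bibitem{Br} M. Brun, \emph{Topological Hochschild homology of $\bZ/p^n$}, J. Pure Appl. Algebra 148 (2000).

\bibitem{DK} R. K. Dennis and M. I. Krusemeyer, \emph{$K_2(A[X,Y]/(XY))$, a problem of Swan, and related computations}, J. Pure Appl. Algebra 15 (1979).

\bibitem{GH} T. Geisser and L. Hesselholt, \emph{Bi-relative algebraic $K$-theory and topological cyclic homology}, Invent. Math. 166 (2006).

\bibitem{GRW} S. Geller, L. Reid, and C. Weibel, \emph{The cyclic homology and $K$-theory of curves}, J. Reine Angew. Math. 393 (1989).

\bibitem{He} L. Hesselholt, \emph{On the $K$-theory of the coordinate axes in the plane}, Nagoya Math. J. 185 (2007); arXiv:math/0508251.

\bibitem{HM} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).

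\bibitem{KN} A. Krause and T. Nikolaus, \emph{B\"okstedt periodicity and quotients of DVRs}, arXiv:1907.03477.

\bibitem{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).

\bibitem{LM} A. Lindenstrauss and I. Madsen, \emph{Topological Hochschild homology of number rings}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{Mo} H. R. Morton, \emph{Symmetric products of the circle}, Proc. Cambridge Philos. Soc. 63 (1967).

\bibitem{NS} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem{Ri} N. Riggenbach, \emph{$K$-theory of truncated polynomials}, arXiv:2211.11110.

\bibitem{Ro} J. Rognes, \emph{Topological cyclic homology of the integers at two}, J. Pure Appl. Algebra 134 (1999).

\bibitem{Ts} S. Tsalidis, \emph{Topological Hochschild homology and the homotopy descent problem}, Topology 37 (1998).

\end{thebibliography}

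\end{document}
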